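\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ncrk}{\operatorname{ncrk}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\im}{\operatorname{im}}

\title{Sublinear witnesses for non-commutative rank\\
in deterministic polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

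\begin{document}
\maketitle

\begin{abstract}
Ivanyos, Qiao and Subrahmanyam certify, in deterministic polynomial time, that
a matrix space has non-commutative rank $r$ by finding a matrix of rank $rd$ in
its $d$th blow-up, where $d\le r+1$. We do this with
$d=O((r\log r)^{2/3})$ over every field of characteristic zero.

The proof uses two further deterministic algorithms, which work in any
characteristic. The first finds such a matrix whenever all but one of the given
generators have rank less than $2d$, and hence for every $d\ge r/2$. The second
finds, for arbitrary $d$, a matrix of rank $rd-O(r\log r)$.
\end{abstract}

\section{Introduction}

This paper improves the main theorem of Ivanyos, Qiao and Subrahmanyam
\cite{IQS18}. We first recall the problem, their algorithm, and what has been
proved since. A reader who knows this background can go to the theorems in
Section~\ref{sec:progress}.

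Let $M(n,\F)$ be the space of $n\times n$ matrices over a field $\F$, and let
$\cB=\langle B_1,\dots,B_m\rangle\le M(n,\F)$. The \emph{non-commutative rank}
$\ncrk(\cB)$ is the rank of $x_1B_1+\dots+x_mB_m$ over the free skew field. We
call $\cB$ \emph{full} if $\ncrk(\cB)=n$. Only the following two descriptions
of this number will be used.

\paragraph{Shrunk subspaces:}
A subspace $U\le\F^n$ is \emph{$c$-shrunk} if $\dim\cB(U)\le\dim U-c$. Fortin
and Reutenauer \cite{FR04} proved that the largest possible $c$ is
$n-\ncrk(\cB)$. We call a subspace \emph{optimal} if it attains this value.

\paragraph{Blow-ups:}
The $d$th \emph{blow-up} $\cB^{[d]}$ consists of the matrices
\[
L(X)=B_1\otimes X_1+\dots+B_m\otimes X_m,\qquad X_p\in M(d,\F).
\]
If $r=\ncrk(\cB)$ then $\rk L(X)\le rd$, and equality occurs for some $d$ and
$X$ \cite{IQS17}. In that case $L(X)$ is a \emph{witness of size $d$}. A
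witness and an optimal subspace together certify the value of $r$.

\subsection{Outline of the algorithm in \cite{IQS18}}

That algorithm holds a matrix in some blow-up and computes its second Wong
sequence \cite{IKQS15}. The result is either an optimal subspace or a better
matrix in a larger blow-up. In the second case the blow-up is made smaller
again, one unit at a time. Each such step loses an amount of rank of the order
of $r$, and a division algebra of degree $d$ is used to round the rank up to a
multiple of $d$. The rounding recovers the loss only while $d$ is at least
about $r$. Over fields of size $n^{\Omega(1)}$ this gives a witness of size at
most $r+1$ in deterministic polynomial time. A constructive form of the
argument of Derksen and Makam \cite{DM17} lowers the bound to $r-1$.

\subsection{Progress on non-commutative rank since \cite{IQS18}}
\label{sec:progress}

Besides operator scaling \cite{GGOW}, there are now the algorithms of Hamada
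and Hirai \cite{HH21} and of Franks, Soma and Goemans \cite{FSG23}. These find
the rank or an optimal subspace, but do not give smaller witnesses. Derksen and
Makam \cite{DM17} showed that size $\lfloor\sqrt{r+1}\rfloor$ is sometimes
necessary.

The work closest to ours is that of Iwamasa \cite{Iwa26}. He proved that a
generic element of $\cB^{[d]}$ is a witness if all generators but one have rank
at most $d$. This extends the rank-one theorem of Lov\'asz \cite{Lov89}, gives
a new proof of the bound $r-1$, and leads to a randomized algorithm.

Our main result is a deterministic construction of witnesses of sublinear size.
Throughout, $r=\ncrk(\cB)\ge1$ is not known in advance.

\begin{theorem}\label{thm:main}
Let $\F$ have characteristic zero, and let $\cB\le M(n,\F)$ be given by a
basis. A deterministic algorithm, using $n^{O(1)}$ arithmetic operations,
constructs an $(n-r)$-shrunk subspace and a matrix of rank $rd$ in $\cB^{[d]}$
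for some
\[
d\le150\,(r\log_2 2r)^{2/3}.
\]
Over $\Q$ the algorithm runs in polynomial time.
\end{theorem}

Two ingredients of the proof hold in every characteristic.

\begin{theorem}\label{thm:low}
Let $|\F|>n$. A witness of size $d$ can be constructed deterministically, in
time polynomial in the input size and $d$, in each of the following cases:
\begin{enumerate}
\item[(a)] $\cB$ is given by generators $B_0,B_1,\dots,B_m$ with $\rk B_p<2d$
for all $p\ge1$;
\item[(b)] $d\ge r/2$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:hankel}
Let $|\F|>n$. For every $d$, a matrix in $\cB^{[d]}$ of rank at least
$rd-2r\log_2 2r$ can be constructed deterministically, in time polynomial in
the input size and $d$.
\end{theorem}

Theorem~\ref{thm:low} halves the bounds of \cite{Iwa26} and \cite{DM17}, and
makes the former constructive.

\begin{remark}
We do not reach the order $\sqrt r$ of the lower bound. In positive
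characteristic our bound for exact witnesses remains linear. We have not tried
to optimize the exponent of the running time, which is large.
\end{remark}

\paragraph{Techniques.}
The witness in Theorem~\ref{thm:main} consists of five diagonal blocks of prime
size $k$, joined in a cycle by small off-diagonal blocks. Each diagonal block
lies in a division algebra with parameters of its own. Semistable reduction,
an idea of Langton \cite{Lan75}, isolates the leading term in the off-diagonal
blocks. Theorem~\ref{thm:hankel} shows that this term factors through
$O(r\log r/k)$ coordinates, which we call gates. Further reductions turn the
connection between any two gates into a single monomial. Each remaining
variable then has a coefficient of rank $O((r\log r/k)^2)$, and the method of
Theorem~\ref{thm:low} applies as soon as this is less than $2k$.

Two of our arguments develop the idea of \cite{Iwa26} of perturbing an extremal
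tuple and applying an uncertainty principle. The proof of
Theorem~\ref{thm:hankel} adapts rank concentration from identity testing
\cite{ASS13,FGS18}. Our optimization over lattices is a variant of Hirai's
treatment of the degree of the Dieudonn\'e determinant \cite{Hir19}.

\paragraph{Organization.}
Section~\ref{sec:prep} collects conventions and tools.
Sections~\ref{sec:low} and~\ref{sec:hankel} prove Theorems~\ref{thm:low}
and~\ref{thm:hankel}. Section~\ref{sec:net} develops the reduction procedure,
and Section~\ref{sec:main} proves Theorem~\ref{thm:main}.

\section{Algorithmic and algebraic preparations}\label{sec:prep}

\paragraph{Extension fields.}
Polynomial time means polynomially many arithmetic operations in $\F$ and, over
$\Q$, polynomial bit complexity. We compute with rational functions of
polynomial degree in a bounded number of variables. Roots of unity are adjoined
as in \cite[Section~2]{IQS18}, and a small finite field is replaced by an
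extension of polynomial size. A minor of $L(X)$ has degree at most $n$ in each
entry of $X$. So at the end we can replace these entries, one by one, by
elements of a fixed $(n+1)$-subset of $\F$ without lowering the rank. This is
the data reduction of \cite[Section~2]{IQS18}.

\paragraph{Generic choices.}
Suppose that polynomially many matrices depend, with polynomial degree, on a
bounded number of parameters. Then a grid of polynomial size contains a point
at which all their ranks take the generic values. Finding such a point is what
we mean by a \emph{generic choice}. It applies to non-commutative ranks too, as
these are read off from blow-ups of polynomial size. Making a generic choice
for each coordinate in turn keeps the numbers in a local search small.

\paragraph{Optimal subspaces.}
The algorithm of \cite{IQS18} also finds $r$ rows and $r$ columns on which
$\cB$ is full. Hence, in proving Theorems~\ref{thm:main}
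and~\ref{thm:hankel}, we may assume that $n=r$. Rectangular spaces are padded
with zeros.

\begin{fact}\label{fact:opt}
Over the fields above, the smallest optimal subspace can be computed in
polynomial time. Its degree in any set of variables is bounded by a polynomial
in the dimensions and in the degree of the input in those variables.
\end{fact}

To see this, run \cite{IQS18} at every point of a grid and keep the best
witness $A$. (Over a cyclotomic field, pass to $\Q$ by the regular
representation.) Let $A^+$ be a generalized inverse of $A$. By the Wong
sequence criterion \cite{IKQS15}, the smallest optimal subspace of the blow-up
is spanned by the vectors $(A^+C_1)\cdots(A^+C_l)v$. Here $v\in\ker A$, the
$C_i$ are generators of the blow-up, and $l$ is at most the order of $A$. This
subspace has the form $U\otimes\F^d$, and $U$ is the required one. The
description also shows that generic choices apply to $\dim U$.

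\paragraph{Two uncertainty principles.}
Let $D$ be a division algebra of dimension $d^2$ over its centre $Z$. The
$Z$-linear maps $D\to D$ correspond bijectively to the elements of
$D\otimes_ZD$, where $\sum a_i\otimes b_i$ acts by $H\mapsto\sum a_iHb_i$. The
\emph{length} of a map is the rank of its tensor.

\begin{lemma}[{\cite[Lemma~2.5]{Iwa26}}]\label{lem:unc}
A nonzero $Z$-linear map $D\to D$ of length $l$ has rank at least $d^2/l$.
\end{lemma}

We need a stronger bound for one particular algebra. Let $k$ be prime, and let
$\K$ be a field of characteristic zero containing a primitive $k$th root of
unity $\zeta$. Take $x,y\in M(k,\K)$ with $x^k=y^k=I$ and $yx=\zeta xy$. For
indeterminates $s,s'$, the matrices
\begin{equation}\label{eq:basis}
(sx)^a(s'y)^b,\qquad 0\le a,b<k,
\end{equation}
form a basis of a division algebra $D$ over $Z=\K(s^k,s'^k)$, the \emph{symbol
algebra}. It is the fixed ring of an action of $(\Z/k)^2$ on $M(k,\K(s,s'))$.
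The two generators multiply $s$, respectively $s'$, by $\zeta$, and conjugate
by the appropriate power of $y$, respectively $x$. We call this the
\emph{twisting action}.

\begin{lemma}\label{lem:tao}
On the symbol algebra, a nonzero $Z$-linear map of rank at most $k/2$ has
length greater than $k^2/4$.
\end{lemma}

\begin{proof}
Extend the map to $M(k,\K(s,s'))$, clear denominators with an element of $Z$,
and take the lexicographically leading coefficient in $s,s'$. Neither rank nor
length increases. The resulting operator is an eigenvector for conjugation by
$x$ and $y$. Up to multiplication by a fixed monomial it therefore has the form
$x^ay^b\mapsto f(a,b)x^ay^b$. Its rank is the size of the support of $f$, and
its length is the size of the support of the Fourier transform of $f$.

For a nonzero function on $\Z/k$, the sizes of the supports of the function and
of its transform add up to at least $k+1$ \cite{Tao05}. This is Chebotarev's
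theorem on the minors of the Fourier matrix, so it holds over $\K$. After
transforming $f$ in the first variable, more than $k/2$ values of that variable
occur in the support, each with at most $k/2$ values of the second. Now
transform in the second variable.
\end{proof}

\section{Generators of small rank}\label{sec:low}

For every $d$ and every characteristic, \cite[Sections~3 and~4]{IQS18}
constructs a division algebra of degree $d$, given by $d\times d$ matrices over
a rational function field in two variables. Let $D$ be this algebra or the
symbol algebra, and let $Z$ be its centre.

\begin{proposition}\label{prop:low}
Let $A_0\in M(n,D)$, and let $B_1,\dots,B_m\in M(n,Z)$ have rank less than
$2d$. In polynomial time one can find $X\in D^m$ such that the $nd\times nd$
matrix $A=A_0+\sum_pB_p\otimes X_p$ has rank equal to the non-commutative rank
of the space spanned by $A_0$ and all $B_p\otimes H$, $H\in D$.
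\end{proposition}

\begin{proof}
Factor $B_p=P_pQ_p$ through a $Z$-space $E^p$ of dimension $\rk B_p$, and put
$E=\bigoplus_pE^p$. Then $A=A_0+PXQ$, where $X$ acts on $E^p\otimes D$ as
$X_p$. Call $V\le E$ \emph{split} if it is the sum of the spaces
$V^p=V\cap E^p$.

Choose a maximal invertible submatrix of $A$ over $D$. Call the remaining
columns \emph{sources} and the remaining rows \emph{sinks}. Given
$w\in E\otimes D$ and source values $a$, there is a unique $v$ with source
coordinates $a$ such that $e=Pw-Av$ is supported on the sinks. Set
$\Gamma(w,a)=(Qv,e)$. Let $V_0=0$, and write $V_j^+$ for the direct sum of
$V_j$ and the source space. Let $V_{j+1}$ be the smallest split subspace such
that $V_{j+1}\otimes D$ contains the $E$-part of $\Gamma V_j^+$.

Suppose that the sink part of $\Gamma V_j^+$ is zero for all $j$, and let
$V=\bigcup V_j$. Then $PV\otimes D\le\im A$. Its preimage under $A$ is mapped
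into $PV\otimes D$ by $A_0$ and by every $B_p\otimes H$. This preimage is
shrunk by $\dim\ker A$, and we are done.

Otherwise let $\ell\ge1$ be the first index for which $\Gamma V_\ell^+$ has a
nonzero sink part. Try the moves $X_p\mapsto X_p+\sigma H$, where $H$ runs over
a basis of $D$ and $\sigma$ is an indeterminate. A move cannot decrease
$\rk A$. If it preserves $\rk A$, it cannot increase $\ell$. If it also
preserves $\ell$, it cannot decrease $\dim V_j$ for any $j\le\ell$. (These
spaces do not depend on the chosen submatrix.) Whenever one of these quantities
changes, we make the move with a generic choice of $\sigma$. There are only
polynomially many such moves. It remains to show that one is always available.

Suppose not. For each move, the flag $(V_j)_{j\le\ell}$ then deforms regularly
with $\sigma$. So it is carried along by a block diagonal transformation
$I+\sigma\theta+\cdots$ of $E$. Extend $\theta$ by zero on the sources and
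sinks. For fixed $p$, extend $\theta=\theta(H)$ linearly to all $H\in D$, and
let $H$ act on $E^p\otimes D$ only. The derivative of $\Gamma$ along the move
is $-\Gamma H\Gamma$. Differentiating $\Gamma V_{j-1}^+\le V_j\otimes D$ gives
\begin{equation}\label{eq:three}
(\Gamma H\Gamma-\Gamma\theta+\theta\Gamma)V_{j-1}^+\le V_j\otimes D,
\qquad1\le j\le\ell .
\end{equation}
By induction on $j$ it follows that $\theta V_j\le V_{j+1}$ for $j<\ell$.

Write $v_j(p)=\dim V_j^p/V_{j-1}^p$. We choose indices $p_\ell,\dots,p_1$,
working backwards, with the convention $v_j(p_0)=v_j(p_{\ell+1})=0$. At step
$j$ we have a $Z$-linear functional $\rho$ that vanishes on $V_j$, such that
$\rho\Gamma$ is nonzero on $V_j^{p_j}$. It is supported on the sinks if
$j=\ell$, and on $E^{p_{j+1}}$ otherwise. By the minimality of $V_j$ there is a
vector $b$ for which
\[
\delta(H)=\rho\,\Gamma H\Gamma\,b
\qquad\text{($H$ acting on $E^{p_j}\otimes D$)}
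\]
is a nonzero map. Here $b$ is a source vector if $j=1$, and otherwise
$b\in V_{j-1}^{p_{j-1}}$ for some index $p_{j-1}$. In the latter case the
$E^{p_j}$-part of $\Gamma b$ does not lie in $V_{j-1}\otimes D$, which supplies
the functional for step $j-1$.

Both $\rho\Gamma$ and $\rho\theta$ vanish on $V_{j-1}$. Thus $\delta$ has
length at most $v_j(p_j)$. By \eqref{eq:three} we have
$\delta(H)=\rho\Gamma\theta b-\rho\theta\Gamma b$, so $\delta$ has rank at most
$v_j(p_{j-1})+v_j(p_{j+1})$. Lemma~\ref{lem:unc} and the inequality between
arithmetic and geometric means give
\[
v_j(p_{j-1})+v_j(p_j)+v_j(p_{j+1})\ge2d .
\]
Sum over $j$ and collect the terms belonging to each $p_j$. They are at most
three distinct terms of $\sum_iv_i(p_j)\le\rk B_{p_j}$. Hence
$2d\ell\le\sum_j\rk B_{p_j}<2d\ell$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
For (a) take $A_0=B_0\otimes I$. The space in Proposition~\ref{prop:low} has
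non-commutative rank $rd$, because a generic coefficient of $B_0$ can be
normalized to $I$. Then apply data reduction. For (b), either some generator
$B$ has rank $r$ and $B\otimes I$ is a witness, or (a) applies.
\end{proof}

\section{Matrices of almost maximal rank in every blow-up}\label{sec:hankel}

We prove Theorem~\ref{thm:hankel} for a full space $\cB\le M(n,\F)$. Put
$\lambda=\lfloor\log_22n\rfloor$. We may assume that $d>\lambda$.

Fix distinct scalars $z_1,\dots,z_{2d}$. For
$A=(A_1,\dots,A_{2d})\in\cB^{2d}$, let $E(A)$ be the module of all
$f\in\F[z]^{2n}$ such that, for every $i$, $f(z_i)$ lies in the graph of $A_i$.
Put $c_i=\prod_{j\ne i}(z_i-z_j)^{-1}$. By Lagrange interpolation, the kernel
of the block Hankel matrix
\[
\sum_ic_iA_i\otimes(z_i^{a+b})_{0\le a,b<d}\ \in\ \cB^{[d]}
\]
is isomorphic to the space of elements of $E(A)$ of degree less than $d$. Let
$F(A)$ be the space of those of degree less than $d-\lambda$. If $F(A)=0$, the
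kernel has dimension at most $2n\lambda$, as required. So it suffices, given
$A$ with $\dim F(A)=h>0$, to find a tuple with a smaller value. The procedure
below stops as soon as it meets one.

A \emph{modification} $\mu$ assigns elements of $\cB$ to a set of positions,
its support. It turns $A$ into a tuple $A^\mu$. We maintain $A$ and a list of
modifications with supports of size at most $\lambda$, such that
$\dim F(A)=\dim F(A^\mu)=h$. Initially the list contains only the empty
modification. Let $Y$ be the $\F(z)$-span of the spaces $F(A^\mu)$, and let
$e=\dim Y$. At most $2n$ modifications need to be kept. Let $Y_i$ be the
$e$-dimensional space of values at $z_i$ of the polynomial vectors in $Y$, and
put
\[
\tau=\sum_i\dim\bigl(Y_i\cap\operatorname{graph}A_i\bigr).
\]
Each round will either increase $e$, or preserve $e$ and decrease $\tau$. Thus
the number of rounds is polynomial.

\paragraph{Changing one position.}
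Multiplying an element of $F(A^\mu)$ by the factors $z-z_i$, for $i$ in the
support of $\mu$, gives an element of $E(A)$. So $Y\cap E(A)$ contains $e$
independent vectors of degree less than $d$. This module has colength
$2de-\tau$ in $Y\cap\F[z]^{2n}$. Taking the degree of a nonzero maximal minor
gives $2de-\tau<de$. Hence for some $i$ the space
$U=\{v:(v,A_iv)\in Y_i\}$ has dimension greater than $e/2$.

The space $W=\{w-A_iv:(v,w)\in Y_i\}$ has dimension $e-\dim U<\dim U$. As $\cB$
is full, some $B_p$ satisfies $B_pU\not\le W$. Therefore, for generic $\sigma$,
the graph of $A_i+\sigma B_p$ has a smaller intersection with $Y_i$. Make this
change with a generic choice of $\sigma$. The new span $Y'$ has dimension at
least $e$. If $Y'=Y$, then $\tau$ has decreased and the round is over.
Otherwise $\dim(Y+Y')>e$. Return to the old $A$, and take a list spanning
$Y+Y'$. Its supports have size at most $\lambda+1$, and we must shorten them.

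\paragraph{Shortening the modifications.}
For $\mu$ with support $I$ and for $J\subseteq I$, let
$F_{\mu,J}=F(A^{\mu|J})$. Order the sets $J$ by $\sum_{i\in J}2^i$. Let
$Y_{\mu,J}$ be the $\F(z)$-span of the $F_{\mu,J'}$ with $J'\le J$. A
\emph{move} picks $\mu$ and $i\in I$, and replaces $A_i$ and $\mu_i$ by two
generic points of a line through them. We make moves as long as they decrease
$\sum_{\mu,J}\dim F_{\mu,J}$, or preserve this sum and increase
$\sum_{\mu,J}\dim Y_{\mu,J}$. There are at most $4n$ sets $J$ for each $\mu$,
so this takes polynomial time. The dimension of the span of the list does not
decrease.

At the end, all these dimensions equal their generic values for every single
move. The generic situation is symmetric under exchanging $A_i$ and $\mu_i$,
and this exchange replaces $J$ by $J\mathbin\triangle\{i\}$. It follows that
every $F_{\mu,J}$ has dimension $h$.

Call $J$ \emph{redundant} if $F_{\mu,J}$ lies in the span of its predecessors.
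If $i\notin J$ and $J'<J$, then $J'\mathbin\triangle\{i\}<J\cup\{i\}$. By the
same symmetry, therefore, $J\cup\{i\}$ is redundant whenever $J$ is. If
$|I|=\lambda+1$, there are more than $2n$ sets, so some set is redundant, and
hence $I$ is. We can then replace $\mu$ by its proper restrictions. This
completes the round, and the proof of Theorem~\ref{thm:hankel}. \qed

\section{Networks and their reductions}\label{sec:net}

From now on the characteristic is zero.

\subsection{Cuts}

\begin{definition}
A \emph{network} over a field $\K$ consists of cyclically ordered
\emph{layers}. Layer $i$ has finite-dimensional $\K$-spaces $W_i$ and $U_i$,
linear maps $B_{i,1},\dots,B_{i,m}:U_i\to W_{i+1}$, and a subspace
\[
\Lambda_i\le(W_i\oplus U_i)\otimes\K_i^k .
\]
Here $\K_i$ is obtained from $\K$ by adjoining at most three indeterminates,
the \emph{private} variables of the layer. Variables of $\K$ are called
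\emph{public}. We require $\sum\dim\Lambda_i=k\sum\dim W_i$.
\end{definition}

Subspaces of $W_i\oplus U_i$ are tacitly tensored with $\K_i^k$ when they are
compared with $\Lambda_i$. A \emph{cut} $S$ consists of $\K$-subspaces
$S_i=S_i^-\oplus S_i^+\le W_i\oplus U_i$ with $B_{i,p}S_i^+\le S_{i+1}^-$. Its
\emph{excess} is
\[
\ex(S)=\sum_i\bigl(\dim(\Lambda_i\cap S_i)-k\dim S_i^-\bigr).
\]
The network is \emph{full} if no cut has positive excess. A cut cannot depend
on the private variables. So making them public can destroy fullness.

A \emph{sample} is a copy of the network with fresh indeterminates in place of
the private variables. Given $N$ samples, possibly with repetitions, replace
each $\Lambda_i$ by the direct sum of its $N$ copies, and $k$ by $Nk$. For
matrices $H_{i,p}$ of order $Nk$ we then have a square linear map on
$\bigoplus\Lambda_i$,
\begin{equation}\label{eq:instance}
(w_i,v_i)_i\longmapsto
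\Bigl(w_{i+1}-\sum_p(B_{i,p}\otimes H_{i,p})v_i\Bigr)_i .
\end{equation}
We call it an \emph{instance} of the network.

\begin{lemma}\label{lem:cut}
\begin{enumerate}
\item[(a)] There is a smallest cut $S$ of maximal excess, the \emph{canonical
cut}. It is unchanged by extensions of $\K$ and is computable in polynomial
time. Its degree in the public variables has a polynomial bound that does not
involve the degrees in the private variables.
\item[(b)] A network is full if and only if it has an invertible instance.
\item[(c)] Let $\theta$ consist of maps $S_i^-\to W_i/S_i^-$ and
$S_i^+\to U_i/S_i^+$ that commute with the $B_{i,p}$ and send
$\Lambda_i\cap S_i$ into $(\Lambda_i+S_i)/S_i$. Then $\theta=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The excess is supermodular, so its maximizers are closed under intersection.
Over an algebraically closed extension, the smallest one is fixed by all
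$\K$-automorphisms. It is thus defined over $\K$.

First suppose that there are no private variables. Let $\cS$ be the matrix
space spanned by the instances with $N=1$, and let $\alpha$ be the projection
to the $W$-parts. A cut $S$ gives the $\ex(S)$-shrunk subspace
$\bigoplus(\Lambda_i\cap S_i)$. Conversely, given $P\le\bigoplus\Lambda_i$, let
$S_i^+$ be the smallest subspace containing its $U_i$-parts, and let
$S_{i+1}^-=\sum_pB_{i,p}S_i^+$. Then $\cS(P)=S^-+\alpha P$, whence
\[
\dim P-\dim\cS(P)=\dim(P\cap\alpha^{-1}S^-)-k\dim S^-\le\ex(S).
\]
So the smallest optimal subspace of $\cS$ yields the canonical cut, and
Fact~\ref{fact:opt} gives (a). If $\cS$ is full, a witness in which $\alpha$
has coefficient $I$ is an invertible instance. A cut of positive excess makes
every instance singular, with or without private variables. This gives (b).

In general, take $N$ distinct samples, with $N$ larger than the dimension of
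every variety of cuts, and make their variables public. Let $S^*$ be the
canonical cut of their direct sum. By symmetry it has the same excess in every
sample. Its field of definition has transcendence degree less than $N$ over
$\K$, so the variables of some sample remain independent over that field.
Hence its total excess is $N\ex(S^*)$. It follows that $S$ and $S^*$ are both
maximizers of both problems, so $S^*=S$. This proves (b) and the degree bound.

To compute $S$, use $N$ points of a large grid instead. Let
$\nu=\sum\dim W_i$. By the Schwartz--Zippel lemma, a grid of polynomial size
ensures that every cut $S'$ has total excess in $[N\ex(S'),N\ex(S')+N')$, for
an integer $N'<N/(\nu+1)$. Append $N'$ zero coordinates to $\K^{Nk}$. This
subtracts $N'\sum\dim S_i'^-$ from the total excess. Every maximizer now has
the same spaces $S_i^-$ as $S$. Finally, $S_i^+$ is the smallest $\K$-subspace
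containing the $U_i$-parts of
$\Lambda_i\cap(S_i^-\oplus\bigcap_pB_{i,p}^{-1}S_{i+1}^-)$.

For (c), let $S'=\ker\theta$ and $S''/S=\im\theta$. Both $S'$ and $S''$ are
cuts, and $\ex(S'')-\ex(S)\ge\ex(S)-\ex(S')$. The left side is not positive.
So $S'$ has maximal excess, and $S'=S$.
\end{proof}

\subsection{Reduction}

Let $\K=\K_0(u)$. Extend the $u$-adic valuation to each $\K_i$ by making it
trivial on $\K_0(\text{private variables})$. A \emph{lattice} $\cL$ in a
network consists of lattices in all the $W_i$ and $U_i$ that are respected by
the $B_{i,p}$. Taking these lattices, the modules $\Lambda_i\cap\cL$ and the
maps $B_{i,p}$ modulo $u$ gives a network over $\K_0$, the \emph{reduction}. An
invertible instance of the reduction lifts to an invertible instance of the
original network, with the same $N$.

Fix a Pl\"ucker vector $\omega_i$ of each $\Lambda_i$. (It is stored implicitly,
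by a basis and a scalar.) Let $v_\cL(\omega_i)$ be its valuation in a basis of
$\cL$. Its leading coefficient serves as the Pl\"ucker vector in the reduction.
Fix an initial lattice $\cL^0$. Let $l_i(\cL)$ be the signed length of $\cL$
relative to $\cL^0$ in $W_i$, and put
\[
\Psi(\cL)=\sum_i\bigl(v_\cL(\omega_i)-k\,l_i(\cL)\bigr).
\]

\begin{lemma}\label{lem:red}
In a full network there is a smallest maximizer of $\Psi$ containing $\cL^0$,
the \emph{canonical lattice}. It is computable in polynomial time, and its
reduction is full. It lies in $u^{-M}\cL^0$, where $M$ is polynomial in the
dimensions and the degrees in $u$.
\end{lemma}

\begin{proof}
Take an invertible instance with $N$ samples and with constant matrices
$H_{i,p}$. Its matrix is integral in bases adapted to any $\cL$. So its
determinant, normalized by the $\omega_i$ and $\cL^0$, has valuation at least
$N\Psi(\cL)$. Equality holds exactly when the reduced instance is invertible.
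Comparing degrees, we get $\Psi(\cL)-\Psi(\cL^0)\le M$ with $M$ as stated. We
also see that a lattice with full reduction maximizes $\Psi$.

The cuts $S$ of the reduction correspond to the lattices between $\cL$ and
$u^{-1}\cL$, and passing to such a lattice adds $\ex(S)$ to $\Psi$. Hence every
maximizer has full reduction, and some maximizer is reached from $\cL^0$ in at
most $M$ such steps.

Form the \emph{truncated network} over $\K_0$, with spaces
$u^{-M}\cL^0/\cL^0$ and subspaces
$(\Lambda_i\cap u^{-M}\cL^0)/(\Lambda_i\cap\cL^0)$. An intermediate lattice
$\cL$ is a cut of excess $\Psi(\cL)-\Psi(\cL^0)$. The canonical cut is
invariant under the automorphism $1+u$, so it is a lattice. It is the lattice
we want, and Lemma~\ref{lem:cut} computes it.
\end{proof}

The canonical lattice is preserved by every symmetry that preserves the
valuation and $\cL^0$. We allow symmetries that rescale the variables and the
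individual maps $B_{i,p}$. All our symmetry groups are products of tori and of
copies of $(\Z/k)^2$. We always take $\cL^0$ to be spanned by weight vectors,
so that these groups act on the reduction as well.

\subsection{Perturbing a layer}

The \emph{score} of a canonical cut $S$ is $(\ex(S),-\dim S)$. The score of a
canonical lattice $\cL$ is $(\Psi(\cL),-\operatorname{length}\cL/\cL^0)$.
Scores are ordered lexicographically, and they have polynomial range.

Suppose that the Pl\"ucker vector $\omega$ of one layer is a polynomial in its
private variables. A \emph{perturbation} replaces it by a decomposable vector
$\omega_\sigma$ that is also polynomial in a new public variable $\sigma$, with
$\omega_0=\omega$. We choose $M$ large enough for both networks.

\begin{lemma}\label{lem:pin}
\begin{enumerate}
\item[(a)] A perturbation does not increase the score of the canonical cut or
lattice. If the score is unchanged, the new canonical object specializes to the
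old one at $\sigma=0$, and each individual term of $\ex$ or $\Psi$ is
unchanged.
\item[(b)] Let $t$ be a private variable of the layer. One can compute a set of
small integers, the \emph{nodes}, with the following property. If
$\omega_\sigma=\omega$ whenever $t$ is a node, and the score of the canonical
lattice is unchanged, then the lattice itself is unchanged. The number of nodes
has a polynomial bound that does not involve the degree in $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take the limit at $\sigma=0$ of the new object in the relevant product of
Grassmannians. The numbers $\dim(\Lambda_i\cap S_i)$ and $v_\cL(\omega_i)$ can
only increase in the limit. So the new maximum is at most the old one. If they
are equal, the limit is a maximizer and contains the old canonical object. The
assertions follow.

(b) Apply Lemma~\ref{lem:cut}(c) to the truncated network. It gives a system of
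linear equations in $\theta$, with coefficients polynomial in $t$, whose only
solution over $\K_0$ is zero. Discard the polynomially many values of $t$ at
which a valuation, or a basis used in these equations, degenerates. From the
remaining values choose nodes greedily, until the specialized equations
together have only the zero solution. We need no more nodes than there are
unknowns.

Now suppose that the score is unchanged, and let $\cL_\sigma$ be the new
lattice. By (a), at every node $a$ we have
\[
v_{\cL_\sigma}(\omega|_{t=a})\ge v_{\cL_\sigma}(\omega_\sigma)
=v_\cL(\omega)=v_\cL(\omega|_{t=a}).
\]
Thus, as a cut of the truncated network, $\cL_\sigma$ meets the layer
specialized at $a$ in at least the same dimension as $\cL$ does. The same holds
for the other layers. Write $\cL_\sigma$ as the graph of a map on $\cL/\cL^0$
that vanishes at $\sigma=0$. If this map were nonzero, its first nonzero Taylor
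coefficient would solve the specialized equations.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

The optimal subspace is supplied by \cite{IQS18}. For the witness, assume that
$\cB\le M(n,\F)$ is full. Choose a prime $k$ with
\[
15(n\log_22n)^{2/3}\le k\le30(n\log_22n)^{2/3},
\]
and adjoin a primitive $k$th root of unity to $\F$. We construct a witness of
size $5k$.

\subsection{Choosing a diagonal block}\label{sec:block}

A \emph{curve} is a tuple $X=(X_1,\dots,X_m)$ of $\F[t]$-linear combinations of
the matrices \eqref{eq:basis}. It defines a network over $\F(u)$ with one layer
and private variables $s,s',t$:
\[
W=U=\F(u)^n,\qquad\Lambda=\{(L(X)v,v)\},\qquad
\text{maps }uB_1,\dots,uB_m .
\]
A cut has excess $k(\dim S^+-\dim S^-)$, so this network is full. Let $\cL^0$
be the standard lattice, and let $\omega$ be the exterior product of the
columns of $\binom{L(X)}{I}$.

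The canonical lattice $\cL$ is invariant under rescaling $u$. So it has the
form $\sum_ju^j(W^j\oplus U^j)$ for increasing filtrations of $\F^n$ with
$\cB(U^j)\le W^{j+1}$. The reduction is graded by $j$, which we call the
\emph{level}. Its spaces $\bar W,\bar U$ are the associated graded spaces, and
its maps $\bar B_p$ raise the level by one. The part of $\bar\Lambda$ of level
$j$ is $P^j/P^{j-1}$, where
\[
P^j=\{v\in U^j:L(X)v\in W^j\}.
\]
Write $\bar\cB=\langle\bar B_1,\dots,\bar B_m\rangle$ and
$\bar L(X)=\sum\bar B_p\otimes X_p$. Let $\bar L_j(X)$ be the restriction of
$\bar L(X)$ to level $j$. Then
\begin{equation}\label{eq:P}
\dim P^j=k\dim U^{j-1}+\dim\ker\bar L_j(X).
\end{equation}
In particular, for fixed $\cL$, the valuation $v_\cL(\omega)$ is a constant
minus $\rk\bar L(X)$.

\begin{lemma}\label{lem:restart}
Given $Y\in M(k,\F)^m$ with $\rk\bar L(Y)>\rk\bar L(X)$, one can find a curve
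with a smaller score.
\end{lemma}

\begin{proof}
Let $\phi(t)$ be the monic polynomial whose roots are the nodes of
Lemma~\ref{lem:pin}, and take $t_0$ with $\phi(t_0)\ne0$. Choose a curve $Y'$,
constant in $t$, such that $X+\phi Y'$ equals $Y$ at $(s,s',t)=(1,1,t_0)$. The
perturbation $X+\sigma\phi Y'$ lowers $v_\cL(\omega)$. By Lemma~\ref{lem:pin}
it must lower the score. Make a generic choice of $\sigma$.
\end{proof}

We begin with $X=0$. Whenever such a $Y$ is found, here or later, we apply
Lemma~\ref{lem:restart} and \emph{restart} from this subsection. There are
polynomially many restarts. The degree of $X$ in $t$ never exceeds the bound on
the number of nodes. After data reduction on $Y$, each restart increases the
bit length of $X$ by only a polynomial summand.

Apply Theorem~\ref{thm:hankel} to $\bar\cB$, with $d=k$. Unless this causes a
restart, the integer $g=\ncrk(\bar\cB)-\rk\bar L(X)/k$ is at most
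$2n\log_2(2n)/k$. Put $\beta=14g$. The choice of $k$ gives
\begin{equation}\label{eq:num}
2\beta^2\le k/2,\qquad n<k^2/4 .
\end{equation}

Let $R\le\bar U$ be the smallest optimal subspace of $\bar\cB$, and let
$R'=\bar\cB(R)$. Both are graded by level. Put $f_j=\dim P^j-k\dim W^j$.

\begin{lemma}\label{lem:narrow}
The space $\bar\Lambda\cap(\bar W\oplus R)$ has codimension at most $kg$ in
$\bar\Lambda$. The space $\bar\Lambda\cap R'$ has dimension at least
$k\dim R'-kg$. Moreover, $\sum_jf_j\le kg$.
\end{lemma}

\begin{proof}
The projection of $\bar\Lambda$ to $\bar U$ is $\ker\bar L(X)$, and
$\bar\Lambda\cap\bar W=\im\bar L(X)$. Also
$\dim\ker\bar L(X)=k(\dim R-\dim R'+g)$. Applying rank--nullity to the
restriction $\bar L(X):R\to R'$ gives the first two claims. Since $\cB$ is full,
\[
\dim U^{j-1}+\dim R_j\le\dim W^j+\dim R'_{j+1},
\]
where subscripts denote levels. With \eqref{eq:P} this gives
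$f_j\le\dim\ker\bar L_j(X)-k(\dim R_j-\dim R'_{j+1})$. Sum over $j$.
\end{proof}

\subsection{Five blocks and a small network}\label{sec:five}

Take five curves $X^{(1)},\dots,X^{(5)}$, each with its own variables
$s_i,s_i',t_i$. Initially they are copies of $X$. They will be changed, but the
ranks of all the $\bar L_j(X^{(i)})$ will stay the same. Thus
Lemma~\ref{lem:narrow} always holds for each of them, with the same $\cL$, $R$
and $R'$.

Arrange their five reductions along $\cL$ in a cycle. For $1\le q\le6$, let
$\cM_q$ be this network, with the variables of the layers $i<q$ public and the
others private. The network $\cM_1$ is full. Indeed, its canonical cut is
invariant under rotation, and so comes from a cut of the one-layer reduction.
Our aim is to make $\cM_6$ full.

Suppose that $\cM_q$ is full. Apply Lemma~\ref{lem:red} successively, a bounded
number of times, as follows.
\begin{enumerate}
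\item For each $i$, adjoin a variable $u$, replace every $B_{i,p}$ by
$u^pB_{i,p}$, and reduce.
\item For each $i>q$ and each private variable $z$ of layer $i$, adjoin a
variable $u$, substitute $uz$ for $z$, and reduce.
\item For each $i<q$, reduce with $u=s_i$, and then with $u=s_i'$.
\end{enumerate}
The result is a full network $\cM_q^*$ over $\K=\F(t_i:i<q)$.

Its spaces are graded by the level, and by the weights of the following groups.
Step~1 gives a torus for each $i$, under which $B_{i,p}$ has weight $p$. For
each $i\ne q$ there is also a group $G_i$. It is generated by the twisting
action and, if $i>q$, by the three tori of Step~2. The weight spaces of $G_i$
in $M(k,\K_i)$ are one-dimensional over $\K$. They are spanned by monomials in
$x$, $y$ and the private variables, which are invertible. The twisting action
of layer $q$ is trivial on all the $W_i$ and $U_i$. Fix bases of weight
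vectors.

\paragraph{Sources and sinks.}
The twisting action leaves no proper nonzero subspace of $\K_i^k$ invariant. So
an invariant subspace of $(W_i\oplus U_i)\otimes\K_i^k$ projects either
trivially or surjectively to each coordinate. We can therefore greedily choose
a set of coordinates onto which $\Lambda_i$ projects isomorphically, trying
those of $W_i$ first. The chosen coordinates of $U_i$ are the \emph{sources}.
The unchosen coordinates of $W_i$ are the \emph{sinks}.

Given $w\in W_i\otimes\K_i^k$ and source values $a$, let $(w',v)\in\Lambda_i$
be the element with the corresponding chosen coordinates. Put
$\gamma_i(w,a)=(v,w-w')$. For $i\ne q$, the $k\times k$ blocks of $\gamma_i$
are scalar multiples of monomials. Those of $\gamma_q$ lie in the symbol
algebra over $\K(t_q)$. Let $c$ be the total number of sources, which is also
the number of sinks. Then
\begin{equation}\label{eq:cap}
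\ex(S)=kc-\sum_i\rk\bigl(\gamma_i:S_i^-\oplus\text{sources}\to
U_i/S_i^+\oplus\text{sinks}\bigr).
\end{equation}

Consider the cut formed by all levels $>j$ of the $W_i$ and all levels $\ge j$
of the $U_i$. Its excess is the dimension of the level $j$ part of
$\bigoplus_i(\Lambda_i\cap U_i)$, minus $5f_j$. By fullness and
Lemma~\ref{lem:narrow}, we get $c\le5g$.

Eliminating the other coordinates from \eqref{eq:instance} leaves a $c\times c$
block matrix $T$. It is the sum, over all paths from sources to sinks, of the
alternating products of the $\gamma_i$ and the
$\mathbf B_i=\sum_pB_{i,p}\otimes H_{i,p}$. The sum is finite, because each
$\mathbf B_i$ raises the level. An instance is invertible exactly when its
matrix $T$ is. We regard the entries of $T$ as formal sums of words, with the
layer factors tensored over $\K$.

\paragraph{Gates.}
Carry the five copies of $R$ and $R'$ through the reductions. They remain
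graded, and each $B_{i,p}$ still maps $R$ into $R'$. The two intersections in
Lemma~\ref{lem:narrow} can only grow. Let $\pi$ and $\pi'$ be graded
projections of $U_i$ onto $R$ and of $W_{i+1}$ onto $R'$. For paths that pass
from layer $i$ to layer $i+1$ we have
\begin{equation}\label{eq:gate}
\gamma_{i+1}\mathbf B_i\gamma_i=
\gamma_{i+1}\mathbf B_i\,[(1-\pi)\gamma_i]+
[\gamma_{i+1}\pi']\,\mathbf B_i\pi\gamma_i .
\end{equation}
Each bracketed matrix has rank at most $kg$. By Gaussian elimination on its
homogeneous blocks, it factors homogeneously through at most $g$ block
coordinates.

Use \eqref{eq:gate} for $i\equiv q+1$ and $i\equiv q+3\pmod5$. The new block
coordinates, together with the sources and sinks, are the \emph{gates}. There
are at most $4g+2c\le\beta$ of them. Every path is now divided into
\emph{segments} that join consecutive gates. A segment stays within the layers
$q+1,\dots,q+4$, or within the layers $q+3,\dots,q+7$. In particular, it meets
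no layer twice.

This is the reason for having five blocks. In a segment, only the factor from
layer $i$ can change the $G_i$-weight, and only $B_{i,p}$ can change the weight
for the $i$th torus of Step~1. So the weights of the two end gates determine
every index $p$ in the segment, and every monomial outside layer $q$. The sum
of all segments between two given gates is therefore a \emph{single word}, in
which only the factor from layer $q$ may fail to be a monomial.

\paragraph{The small network.}
We build a network $\cM_q'$ with the same formal matrix $T$. Give each of these
words its own coordinate in each space that it crosses. Let $B_{i,p}$ pass on
this coordinate exactly when the word uses $H_{i,p}$. The matrix $\gamma_i'$ of
layer $i$ carries the monomials of the words, and multiplies incoming by
outgoing words at the gates.

Words that meet layer $q$ are treated differently. We split them into the
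\emph{prefix} before that layer and the \emph{suffix} after it. A prefix
consists of a gate and a monomial word, and its coefficient is a weight vector
$b\in W_q$. Similarly, the coefficient of a suffix is a functional $\rho$ on
$U_q$. Each distinct prefix or suffix gets its own coordinates. The blocks of
$\gamma_q'$ are the $\rho\gamma_qb$, with the sources and sinks of layer $q$ as
further columns and rows.

Let $\Lambda_i'$ be the graph of $\gamma_i'$. Here sources are counted as
coordinates of $U_i$ and sinks as coordinates of $W_i$, and the $B_{i,p}$ do
not involve them. The network $\cM_q'$ inherits the gradings, has $c$ sources,
and has the following properties.
\begin{enumerate}
\item[(i)] It is full. If it stays full when the variables of layer $q$ are
made public, then $\cM_{q+1}$ is full. Both statements follow from
Lemma~\ref{lem:cut}(b), since $T$ is unchanged and invertible instances lift
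through reductions.
\item[(ii)] For $q\le5$, every weight occurs at most $\beta$ times in each of
the two spaces of layer $q$. Indeed, a gate and a weight determine a prefix or
a suffix.
\item[(iii)] For $q=6$ no layer is exceptional. There are at most $\beta^2$
words, so each $B_{i,p}$ has rank at most $\beta^2$.
\end{enumerate}

\subsection{Making the variables of a block public}

\begin{lemma}\label{lem:public}
Let $q\le5$ and suppose that $\cM_q$ is full. In polynomial time one can either
cause a restart, or change $X^{(q)}$ so that $\cM_{q+1}$ is full.
\end{lemma}

\begin{proof}
We drop the index $q$ from the variables. Let $\phi(t)$ vanish exactly at the
nodes of all the reductions leading from $\cM_q$ to $\cM_q^*$. Try the moves
\[
X^{(q)}_p\longmapsto X^{(q)}_p+\sigma\phi(t)H ,
\]
with $H$ from \eqref{eq:basis}. If a move increases $\rk\bar L(X^{(q)})$,
specialize it and restart. Otherwise examine the reductions in order. The
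Pl\"ucker vector of layer $q$ is initially a polynomial function of $X^{(q)}$,
and each unchanged reduction extracts a fixed coefficient from it. So the
perturbation vanishes at the nodes. By Lemma~\ref{lem:pin}, either some score
decreases and all earlier reductions keep their lattices and valuations, or all
the reductions keep them. In the latter case only $\gamma_q'$ changes in
$\cM_q'$. We then examine the score of the canonical cut $S$ of $\cM_q'$, with
$s,s',t$ public.

Whenever one of these scores decreases, we make the move with a generic choice
of $\sigma$. We keep the earlier data, including the choices of bases and
coordinates, and recompute the later data. The sequence of scores has bounded
length, so there are polynomially many moves. By Lemmas~\ref{lem:cut}(a),
\ref{lem:red} and~\ref{lem:pin}(b), the degree of $\phi$ has a polynomial bound
independent of the degree of $X^{(q)}$ in $t$. Thus the degrees stay
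polynomial, and so do the bit lengths.

Suppose that no move decreases a score. By (i), it suffices to show that
$\ex(S)\le0$. By \eqref{eq:cap} we may assume $c\ge1$, so that $c+1\le\beta$.
Let $D$ be the symbol algebra over $\K(t)$, with centre $Z$. Being canonical,
$S$ is graded and is defined over $Z$.

\emph{The derivative of the layer.} Fix $p$. The derivative of $L(X^{(q)})$ in
the direction $H$ in the $p$th argument is $B_p\otimes H$. It has the form
\begin{equation}\label{eq:form}
H\longmapsto P(I_n\otimes H)Q .
\end{equation}
This form is preserved when the graph is written in other coordinates: if
$\tilde\gamma=(a_1\gamma+a_2)(a_3\gamma+a_4)^{-1}$, then
$d\tilde\gamma=(a_1-\tilde\gamma a_3)\,d\gamma\,(a_3\gamma+a_4)^{-1}$. It is
also preserved by each reduction, including the one along $\cL$. Indeed, no
move changes the valuation of the Pl\"ucker vector. So in a chart of the
reduction, all the derivatives are regular at $u=0$, and they reduce to the
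derivatives of the reduced matrix. Moreover, \eqref{eq:form} says that a
certain rearrangement of the coefficients has rank at most $n$, which is a
closed condition. Hence the derivative $d_p\gamma_q'$ has the form
\eqref{eq:form}. The chain rule passes through the reductions in the same way:
\begin{equation}\label{eq:chain}
\partial\gamma_q'=\sum_pd_p\gamma_q'(\partial X_p^{(q)})
\qquad\text{for }\partial\in\{s\partial_s,\ s'\partial_{s'},\ \partial_t\}.
\end{equation}

\emph{The derivative is invisible to the cut.} Let $\xi$ be a column over $D$
that lies in $\Lambda_q'\cap S_q$. Let $\eta$ be a row over $D$ that
annihilates $\Lambda_q'+S_q$. Put
\[
\delta(H)=\eta\;d_p\gamma_q'(H)\;\xi ,
\]
where $\xi$ and $\eta$ are restricted to the input and output coordinates of
$\gamma_q'$. This is a $Z$-linear map $D\to D$ of length at most $n$. We claim
that it is zero.

By Lemma~\ref{lem:pin}(a), both $S$ and $\Lambda_q'\cap S_q$ deform regularly
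under each move. Let $\theta(H)$ be the first-order deformation of $S$, divided
by $\phi$ and extended linearly in $H$. It preserves weights. Deform $\xi$
within the intersection, differentiate, and apply $\eta$. This gives
\[
\delta(H)=\eta^-\theta(H)\xi^-+\eta^+\theta(H)\xi^+ ,
\]
where the signs denote the $W_q$- and $U_q$-parts.

Since $\ex(S)\ge0$, each rank in \eqref{eq:cap} is at most $kc$. So the
possible $\xi^-$ form a $D$-subspace of codimension at most $c$ in
$S_q^-\otimes D$. Likewise, the possible $\eta^+$ have codimension at most $c$
in the annihilator of $S_q^+$. Choose bases of weight vectors over $Z$ in
$S_q^-$ and in this annihilator. By linearity it suffices to treat the case in
which $\xi^-$ and $\eta^+$ each involve at most $c+1$ basis vectors. By (ii),
$\delta(H)$ then depends on at most $2(c+1)\beta\le2\beta^2$ entries of
$\theta(H)$. Thus $\delta$ has rank at most $2\beta^2$. Lemma~\ref{lem:tao} and
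\eqref{eq:num} show that $\delta=0$.

\emph{The cut is constant.} By \eqref{eq:chain}, we have
$\eta(\partial\gamma_q')\xi=0$ for all $\xi$ and $\eta$, and for each of the
three derivations. The other layers and the maps $B_{i,p}$ do not involve
$s,s',t$. Hence the derivative of $S$ under $\partial$ satisfies the hypothesis
of Lemma~\ref{lem:cut}(c), and so it is zero. As the characteristic is zero,
$S$ is defined over $\K$. It is therefore a cut of the full network $\cM_q'$
with $s,s',t$ private, and $\ex(S)\le0$.
\end{proof}

\subsection{Assembling the witness}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Section~\ref{sec:block}, and then Lemma~\ref{lem:public} for
$q=1,\dots,5$. After polynomially many restarts, $\cM_6$ is full. Hence so is
$\cM_6'$, which has no private variables. Write its instances with $N=1$ as the
square system
\[
\gamma_i'(w_i,a_i)=(v_i,0),\qquad
w_{i+1}=\sum_p(B_{i,p}\otimes H_{i,p})v_i
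\]
in the word coordinates $w_i,v_i$ and the source values $a_i$. By
Lemma~\ref{lem:cut}(b), the matrices of this system span a full space.

Add up the five $(\Z/k)^2$-gradings. Every row and column then has a label
$(a,b)$, and each block of the constant term is a scalar multiple of the
monomial in $x,y$ given by the difference of two labels. The $B_{i,p}$ preserve
labels. Rescale the rows by $s^as'^b$ and the columns by $s^{-a}s'^{-b}$, with
new variables $s,s'$. This leaves the $B_{i,p}$ unchanged, and makes the
constant term a matrix over the symbol algebra. By (iii) and \eqref{eq:num},
each $B_{i,p}$ has rank less than $2k$. So Proposition~\ref{prop:low} finds
matrices $H_{i,p}$ of order $k$ for which the system is invertible.

The same matrices give an invertible instance of $\cM_6^*$. Lift it through the
reductions of Section~\ref{sec:five}, which multiplies the $H_{i,p}$ by powers
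of new variables. Then lift it through the reduction along $\cL$. We obtain an
invertible matrix
\[
\sum_pB_p\otimes\sum_{i=1}^5
\Bigl(E_{i,i}\otimes X^{(i)}_p-u\,E_{i+1,i}\otimes H_{i,p}\Bigr),
\]
where the $E_{i,j}$ are the $5\times5$ matrix units, with indices modulo $5$.
Its entries have polynomial degree in a bounded number of variables. A generic
choice of these variables, followed by data reduction, gives a witness over the
original field. Its size is $5k\le150(n\log_22n)^{2/3}$.
\end{proof}

\end{document}
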